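# Twisted symmetric tensors on flag varieties

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

**1.1.** The theorem of Borel, Weil and Bott computes the cohomology of every irreducible homogeneous vector bundle on a flag variety $X=G/P$. It says much less about bundles which are not completely reducible, and the tangent bundle $T$ is such a bundle unless the nilradical of $P$ is commutative. For the bundles $S^kT\otimes\mathcal L$, with $\mathcal L$ a line bundle, it gives in general only the Euler characteristic. One would like to know the $G$-module $H^0(X,S^kT\otimes\mathcal L)$ of twisted symmetric tensors, and first of all when it is non-zero. The latter amounts to finding all effective divisor classes on $\mathbb P(T)$.

We solve this problem for every complex semisimple group $G$ and for all $P$, $k$ and $\mathcal L$. We deduce the pseudoeffective and movable cones of $\mathbb P(T)$. We also determine the pseudoeffective cone of $\mathbb P(\Omega)$, where $\Omega$ is the cotangent bundle.

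**1.2.** When $\mathcal L$ is nef the higher cohomology vanishes (Broer [B1], [B2]), so the Euler characteristic is the answer. On a full flag variety one reduces to this case by passing to the least dominant weight above the given one. This reduction also goes back to Broer [B1].

For other parabolic subgroups the known results concern Picard number one. Sommers [So] compared certain negative line bundles on the cotangent bundle of a Grassmannian with positive ones for the dual Grassmannian. Shao [Sh] treated the irreducible Hermitian symmetric spaces by decomposing $S^kT$, and introduced the pseudoeffective threshold of $T$. Fu and Liu [FL, Theorem 1.14] decided the non-vanishing question for every $G/P$ of Picard number one. They used minimal rational curves and stratified Mukai flops, and tabulated the constants which occur. We know of no earlier solution for general partial flag varieties of higher Picard number.

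**1.3.** Let $L$ be a Levi factor of $P$ and $\Lambda$ its character group, so that line bundles on $X$ take the form $\mathcal L_\lambda$ with $\lambda\in\Lambda$. Consider a Levi subgroup $M$ which is minimal among those strictly containing $L$. Then $P\cap M$ is a maximal parabolic subgroup of $M$. A Jacobson–Morozov cocharacter of one of its Richardson elements defines a linear form $h_M$ on $\Lambda$. On its nilradical, $P\cap M$ has at most one irreducible semi-invariant. If there is one we call $M$ divisorial and write $\beta_M$ for its weight.

Let $\mathcal B$ be the monoid generated by the $\beta_M$. We shall show that $H^0(X,S^kT\otimes\mathcal L_\lambda)\neq0$ if and only if
$$2k+\sum_M\langle\lambda,h_M\rangle\ \geq\ \min_{\beta\in\mathcal B}\ \sum_M|\langle\lambda+\beta,h_M\rangle| .$$
For the least such $k$ this space is a simple $G$-module. For every $k$ it is isomorphic to a space of symmetric tensors with nef twist on an explicit flag variety $G/P'$, and so all its multiplicities are known. The precise statement is Theorem 2.8.

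**1.4.** It follows (4.1) that the pseudoeffective cone of $\mathbb P(T)$ is dual to a polytope, namely the zonotope $\sum_M[-h_M,h_M]$ cut by the inequalities $\beta_M\geq0$. This gives the pseudoeffective threshold of every polarization by one formula (4.2). The cases of $G/B$ and of type $A$ are worked out in 4.3 and 4.4.

**1.5.** The chamber structure underlying the proof is due to Namikawa [N1], [N2] and Fu [F]. They showed that each wall corresponds to a divisorial contraction or to a flop of $T^*X$, and described the relative movable cone. Our concern is the grading by $k$, so we prove what we need afresh while keeping track of degrees. The shift in degree across a wall turns out to be given by $h_M$. As a by-product, the linear form defined by a Richardson element of $P$ itself is the sum of the $h_M$ (3.5).

**1.6.** To construct sections we deform the nilradical $\mathfrak n$ of $P$ to $tz+\mathfrak n$, with $z$ semisimple. For $t\neq0$ the required section is easily written down, and we retain the coefficient of the lowest power of $t$. In $\mathfrak{sl}_n$ such lowest coefficients of minors were proposed by Benlolo and Sanderson [BS] as equations of hypersurface orbital varieties, and Joseph and Melnikov [JM] proved that they are. We use this device in a coordinate-free form in 3.3 and 3.7.

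**1.7.** The answer for $\Omega$ is of a different kind, being governed by Kostant's cascade of strongly orthogonal roots (5.2). Here we determine the cone, but not the exact set of effective classes.

## 2. Preliminaries on Walls and the Main Theorem

**2.1** We work over $\mathbb C$. As our constructions will be applied to Levi subgroups, $G$ is for the moment any connected reductive group. Lie algebras are denoted by gothic letters and the adjoint action by juxtaposition. Fix a maximal torus $H$ and a Levi subgroup $L\supset H$ with $L\neq G$. Let $\Lambda$ be the character group of $L$, and $\mathcal P$ the set of parabolic subgroups with Levi factor $L$.

Take $P\in\mathcal P$, with unipotent radical $U_P$ and nilradical $\mathfrak n_P$, and let $P^-\in\mathcal P$ be its opposite. Set
$$X_P=G/P,\qquad Y_P=G\times^P\mathfrak n_P=T^*X_P .$$
The map $\mu_P:Y_P\to\mathfrak g$, $[g,x]\mapsto gx$, is projective, and its fibres embed in $X_P$.

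We extend $\lambda\in\Lambda$ to $P$, and write $\mathcal L_\lambda$ for $G\times^P\mathbb C_{-\lambda}$ and for its pull-backs. Call $\lambda$ *$P$-dominant* (resp. *$P$-ample*) if $\langle\lambda,\alpha^\vee\rangle\geq0$ (resp. $>0$) for all roots $\alpha$ of $\mathfrak n_P$. In this case $\mathcal L_\lambda$ is globally generated (resp. ample) and $H^0(X_P,\mathcal L_\lambda)=V(\lambda)^*$. Here $V(\lambda)$ is the simple module with extreme weight $\lambda$.

Set $\Gamma_P(\lambda)=H^0(Y_P,\mathcal L_\lambda)$. Its elements are the regular functions $\sigma$ on $G\times\mathfrak n_P$ satisfying $\sigma(gp,p^{-1}x)=\lambda(p)\sigma(g,x)$. It is graded by the degree in $x$, and
$$\Gamma_P(\lambda)_k=H^0(X_P,S^kT\otimes\mathcal L_\lambda).$$

**2.2** By Richardson's theorem [R], $P$ has a dense orbit in $\mathfrak n_P$. Its elements $e$, called Richardson elements, satisfy $\dim Ge=\dim Y_P$ and $G_e^\circ\subset P$. Thus $G$ has a dense orbit $O_P$ in $Y_P$. By dimension $O_P=\mu_P^{-1}(Ge)$, and the fibres of $\mu_P$ over $Ge$ are finite. Nilpotent orbits are finite in number and of even dimension, so
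$$\dim\mu_P(Y_P\setminus O_P)\leq\dim Y_P-2. \tag{$*$}$$

**2.3** Complete a Richardson element $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $\gamma:\mathbb C^*\to G$ be the cocharacter with derivative $h$. We call $\gamma$ a cocharacter attached to $e$. One has $\gamma(s)e=s^2e$.

**Lemma.**

*(i) The image of $\gamma$ lies in $P$. The linear form $h_P:\Lambda\to\mathbb Z$ defined by $\lambda(\gamma(s))=s^{\langle\lambda,h_P\rangle}$ is independent of the choices made.*

*(ii) $h_P$ vanishes on the characters of $G$ and is strictly positive on $P$-ample weights.*

*(iii) $h_{P^-}=-h_P$.*

**Proof.** The connected group $\gamma(\mathbb C^*)$ permutes the set $\{gP\mid e\in g\mathfrak n_P\}$, which is finite by 2.2. So it fixes the point $P$. Two choices of $e$ are conjugate under $P$. For a given $e$, two choices of $h$ are conjugate under $G_e^\circ\subset P$, by Kostant's theorem [CM, 3.4]. Hence (i).

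The first part of (ii) holds because $\gamma$ takes values in $[G,G]$. Let $\lambda$ be $P$-ample and let $v\in V(\lambda)$ be non-zero of weight $\lambda$. The stabilizer of $\mathbb Cv$ is $P$. One has $ev=0$ and $hv=\langle\lambda,h_P\rangle v$, so this eigenvalue is non-negative. If it were zero, then $fv=0$. This would give $f\in\mathfrak p$ and $h=[e,f]\in\mathfrak n_P$, which is absurd.

For (iii) apply a Chevalley involution, that is an automorphism of $G$ inverting the elements of $H$. It exchanges $P$ with $P^-$ and acts by $-1$ on $\Lambda$. ∎

**2.4** A *semi-invariant* of weight $\beta$ is a non-zero polynomial $\phi$ on $\mathfrak n_P$ with $\phi(px)=\beta(p)\phi(x)$ for all $p\in P$. The hypersurfaces in the complement of the dense orbit are exactly the zero sets of the irreducible semi-invariants, and the weights of the latter are linearly independent [SK, §4]. Taking $p=\gamma(s)$ shows that $\phi$ is homogeneous, with
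$$2\deg\phi=\langle\beta,h_P\rangle. \tag{$*$}$$
We view $\phi$ as a $G$-invariant element of $\Gamma_P(-\beta)$.

**Definition.** *The level of an element of $\Gamma_P(\lambda)_k$ is $2k+\langle\lambda,h_P\rangle$. The least level of a non-zero homogeneous element of $\Gamma_P(\lambda)$ is denoted by $N_P(\lambda)$, with $N_P(\lambda)=\infty$ if there is none.*

By $(*)$, multiplication by $\phi$ is a level preserving injection $\Gamma_P(\lambda+\beta)\to\Gamma_P(\lambda)$.

**2.5** Let $\mathcal M$ be the set of Levi subgroups which are minimal among those strictly containing $L$. The characters of $M\in\mathcal M$ span a hyperplane in $\Lambda_{\mathbb R}=\Lambda\otimes\mathbb R$, which we call the wall $M$. The following facts are standard.

The chambers cut out by the walls are in bijection with $\mathcal P$, the chamber of $P$ being the one which contains the $P$-ample weights. The group $P_M:=P\cap M$ is one of the two parabolic subgroups of $M$ with Levi factor $L$. These are opposite to each other, and they correspond to the two sides of the wall.

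Say that $M$ *bounds* $P$ if its wall contains a facet of the chamber of $P$. Then $Q:=MU_P$ is a parabolic subgroup with Levi factor $M$, and $P=P_MU_Q$. The chamber on the other side of this facet is that of $P':=P_M^-U_Q$.

Applying 2.3 to the group $M$ we obtain a linear form $h_{P,M}:=h_{P_M}$ on $\Lambda$. It vanishes on the wall $M$, is positive on the side of $P$, and changes sign when $P$ crosses this wall. Hence
$$\|\lambda\|:=\sum_{M\in\mathcal M}|\langle\lambda,h_{P,M}\rangle|$$
does not depend on $P$.

**2.6** The weight of a semi-invariant of $P_M$ on $\mathfrak n_{P_M}$ is trivial on the centre of $M$. Such characters form a subgroup of rank one in $\Lambda$. By 2.4 there is therefore at most one irreducible semi-invariant, up to scalars.

**Definition.** *If $P_M$ has an irreducible semi-invariant on $\mathfrak n_{P_M}$, we call $M$ divisorial, and denote this semi-invariant by $\phi_{P,M}$ and its weight by $\beta_{P,M}$. Otherwise we call $M$ small.*

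A Chevalley involution shows that this alternative does not depend on $P$. If $M$ is small, the complement of $O_{P_M}$ in $Y_{P_M}$ has codimension at least two.

**Remark.** The characters of $P_M$ which are trivial on the stabilizer of a Richardson element form a group. This group is zero if $M$ is small, and is generated by $\beta_{P,M}$ otherwise [SK, §4]. So all our data are computed from one Richardson element for each maximal parabolic subgroup $P_M$.

**2.7** Now let $G$ be semisimple and simply connected. Then $\Lambda=\operatorname{Pic}X_P$ and $\|\cdot\|$ is a norm. Fix $P\in\mathcal P$, and write $h_M$, $\beta_M$ for $h_{P,M}$, $\beta_{P,M}$.

Let $\mathcal B$ be the monoid generated by the $\beta_M$, with $M$ divisorial. Write $\nu\geq\lambda$ if $\nu-\lambda\in\mathcal B$. This is an order relation, since each $\beta_M$ is a non-empty sum of roots of $\mathfrak n_P$.

Call $\lambda$ *movable* if $\langle\lambda,h_M\rangle\geq0$ for every divisorial $M$. Let $\mathcal P_0$ be the set of $P'\in\mathcal P$ which are separated from $P$ by small walls only. A weight is movable exactly when it is $P'$-dominant for some $P'\in\mathcal P_0$. For such $P'$ one has $\beta_{P',M}=\beta_M$, for every divisorial $M$.

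**2.8** We can now state the main result. By convention $S^j=0$ for $j<0$.

**Theorem.** *One has $h_P=\sum_{M\in\mathcal M}h_M$. Moreover the following hold for every $\lambda\in\Lambda$.*

*(i) Among the movable weights $\geq\lambda$ there is a least one, $\lambda^\sharp$. It satisfies $\|\lambda^\sharp\|=\min_{\beta\in\mathcal B}\|\lambda+\beta\|$.*

*(ii) The number $\kappa(\lambda):=\frac12\big(\|\lambda^\sharp\|-\langle\lambda,h_P\rangle\big)$ is a non-negative integer. Choose $P'\in\mathcal P_0$ for which $\lambda^\sharp$ is dominant. Then for all $k\geq0$ there is an isomorphism of $G$-modules*
$$H^0(G/P,\,S^kT\otimes\mathcal L_\lambda)\ \cong\ H^0(G/P',\,S^{k-\kappa(\lambda)}T\otimes\mathcal L_{\lambda^\sharp}).$$

*(iii) This module is non-zero if and only if $k\geq\kappa(\lambda)$. For $k=\kappa(\lambda)$ it is the simple module $V(\lambda^\sharp)^*$.*

*(iv) Choose a Borel subgroup with $H\subset B\subset P'$. Let $W$ be the Weyl group and $\rho$ the half sum of the roots of $B$. Let $p_j(\eta)$ be the dimension of the $\eta$ weight space of $S^j(\mathfrak n_{P'})$. For $\nu$ dominant with respect to $B$, the multiplicity of $V(\nu)^*$ in the above module is*
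$$\sum_{w\in W}(-1)^{\ell(w)}\,p_{k-\kappa(\lambda)}\big(w(\nu+\rho)-\rho-\lambda^\sharp\big).$$

## 3. Proof of the main theorem.

**3.1** The proof has three steps. The first (3.2–3.5) compares $Y_P$ with $Y_{P'}$, for any $P,P'\in\mathcal P$, by deforming both to $G/L$. It gives the formula for $h_P$, the inequality $N_P(\lambda)\leq\|\lambda\|$, and the invariance of $\Gamma_P(\lambda)$ across small walls.

The second (3.6, 3.7) concerns divisorial walls. We show that they produce semi-invariants, and that these divide every section when $\lambda$ is on the wrong side of a bounding wall.

In the third (3.8–3.10) we alternate the two operations until the weight becomes dominant. In 3.2–3.7 the group $G$ is again only assumed reductive.

**3.2** Take $P,P'\in\mathcal P$ and $\lambda\in\Lambda$. Let $Z\subset Y_P$ and $Z'\subset Y_{P'}$ be non-empty open subsets, stable under $G$ and under the dilations $y\mapsto sy$. A *link* between them is a pair $(\theta,\iota)$ of the following kind. The map $\theta:Z\to Z'$ is an isomorphism of $G$-varieties which commutes with dilations and satisfies $\mu_{P'}\theta=\mu_P$. The map $\iota:\theta^*\mathcal L_\lambda\to\mathcal L_\lambda$ is an isomorphism of $G$-line bundles.

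Since $\mathcal L_\lambda$ is pulled back from the base, its fibres at $y$ and at $sy$ are the same line. So we may compare $\iota(sy)$ with $\iota(y)$.

**Lemma.** *The number $n=\frac12\langle\lambda,h_{P'}-h_P\rangle$ is an integer, and $\iota(sy)=s^n\iota(y)$. Consequently $\sigma\mapsto\iota(\theta^*\sigma)$ is an isomorphism of $G$-modules $H^0(Z',\mathcal L_\lambda)\to H^0(Z,\mathcal L_\lambda)$ which raises degrees by $n$, and so preserves levels.*

**Proof.** By density we can assume $y\in O_P$. Then $\theta(y)\in O_{P'}$. Let $\gamma$ be a cocharacter attached to $\mu_P(y)=\mu_{P'}(\theta(y))$. By 2.3 (i), $\gamma(s)y=s^2y$, and $\gamma(s)$ acts by $s^{-\langle\lambda,h_P\rangle}$ on the fibre of $\mathcal L_\lambda$ over the base point of $y$. The same holds for $\theta(y)$, with $P'$ in place of $P$. The equivariance of $\iota$ now reads
$$\iota(s^2y)\,s^{-\langle\lambda,h_{P'}\rangle}=s^{-\langle\lambda,h_P\rangle}\,\iota(y).$$
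Taking $s=-1$ shows that $n$ is an integer, and the lemma follows. ∎

**3.3** Retain the above notation.

**Proposition.** *There is a link between $O_P$ and $O_{P'}$ with the following property. For every $\sigma\in H^0(X_{P'},\mathcal L_\lambda)$, the section $\iota(\theta^*\sigma)$ extends to the whole of $Y_P$.*

**Proof.** Choose $z$ in the centre of $\mathfrak l$ whose centralizer in $G$ is $L$. Set
$$\mathcal Y_P=G\times^P(\mathbb Cz\oplus\mathfrak n_P),\qquad \pi_P[g,tz+x]=\big(g(tz+x),\,t\big)\in\mathfrak g\times\mathbb C .$$
The variety $\mathcal Y_P$ is smooth, the map $\pi_P$ is proper, and the divisor of $t$ is $Y_P$.

For $t\neq0$ the group $U_P$ acts simply transitively on $tz+\mathfrak n_P$. So $(gL,t)\mapsto[g,tz]$ identifies $G/L\times\mathbb C^*$ with the open set $t\neq0$. On this set $\pi_P$ is the injective map $(gL,t)\mapsto(t\,gz,t)$, and $\mathcal L_\lambda$ is the pull-back of $G\times^L\mathbb C_{-\lambda}$. Neither description involves $P$.

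Hence the image of $\pi_P$ does not depend on $P$. Let $\mathcal X$ be its normalization. Then $\pi_P$ lifts to a proper birational $G$-morphism $\tilde\pi_P:\mathcal Y_P\to\mathcal X$.

Let $\mathcal U_P$ be the union of $G/L\times\mathbb C^*$ and $O_P$. It is open in $\mathcal Y_P$, and its complement has codimension at least two. By 2.2 the restriction of $\tilde\pi_P$ to $\mathcal U_P$ has finite fibres. By Zariski's main theorem this restriction is an open immersion.

Since $\tilde\pi_P$ is surjective, the zero set of $t$ in $\mathcal X$ is $\tilde\pi_P(Y_P)$. It has $\tilde\pi_P(O_P)$ as its unique dense $G$-orbit. So the image of $\mathcal U_P$ in $\mathcal X$ does not depend on $P$. We obtain an isomorphism $\Theta:\mathcal U_P\to\mathcal U_{P'}$ which extends the identity of $G/L\times\mathbb C^*$. By density it commutes with $G$ and with dilations, and satisfies $\pi_{P'}\Theta=\pi_P$.

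Over $t\neq0$, the identity of $G\times^L\mathbb C_{-\lambda}$ gives a $G$-isomorphism $\iota_0:\Theta^*\mathcal L_\lambda\to\mathcal L_\lambda$. The divisor of $t$ on $\mathcal U_P$ is the prime divisor $O_P$. So for a unique integer $j$, the map $t^j\iota_0$ extends to an isomorphism over $\mathcal U_P$, which is again equivariant. Restricting $\Theta$ and $t^j\iota_0$ to $O_P$ gives a link $(\theta,\iota)$.

Finally pull $\sigma$ back to $\mathcal Y_{P'}$. The section $t^j\iota_0(\Theta^*\sigma)$ is regular on $\mathcal U_P$, hence on $\mathcal Y_P$ by normality. Its restriction to $t=0$ is the required extension. ∎

**Remark.** For $\sigma\neq0$ the section just obtained is the coefficient of the lowest power of $t$ in $\iota_0(\Theta^*\sigma)$.

**3.4** Suppose that $M$ bounds $P$, and define $Q$ and $P'$ as in 2.5. Let $\operatorname{pr}:\mathfrak q\to\mathfrak m$ be the projection. One has $\mathfrak n_P=\operatorname{pr}^{-1}(\mathfrak n_{P_M})$ and $Q/P=M/P_M$. This identifies $Q\times^P\mathfrak n_P$ with the fibre product $Y_{P_M}\times_{\mathfrak m}\mathfrak q$, which is an affine bundle over $Y_{P_M}$. Thus
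$$Y_P=G\times^Q\big(Y_{P_M}\times_{\mathfrak m}\mathfrak q\big),\qquad\mu_P[g,(y,x)]=gx. \tag{$*$}$$
Here $Q$ acts on $Y_{P_M}$ through $M$, and $\mathcal L_\lambda$ is induced from the bundle $\mathcal L_\lambda$ on $Y_{P_M}$. The same description holds for $P'$.

**Proposition.**

*(i) $h_P-h_{P'}=2h_{P,M}$.*

*(ii) If $M$ is small, there is a link between open subsets of $Y_P$ and $Y_{P'}$ whose complements have codimension at least two. It induces a level preserving isomorphism of $G$-modules $\Gamma_{P'}(\lambda)\cong\Gamma_P(\lambda)$.*

**Proof.** Apply 3.3 to the group $M$, to obtain a link $(\theta_M,\iota_M)$ between $O_{P_M}$ and $O_{P_M^-}$. By 3.2 and 2.3 (iii), $\iota_M$ is homogeneous of degree $-\langle\lambda,h_{P,M}\rangle$.

Since $\theta_M$ commutes with the maps to $\mathfrak m$, the formula $[g,(y,x)]\mapsto[g,(\theta_M(y),x)]$ defines an isomorphism
$$Z:=G\times^Q(O_{P_M}\times_{\mathfrak m}\mathfrak q)\longrightarrow Z':=G\times^Q(O_{P_M^-}\times_{\mathfrak m}\mathfrak q).$$
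Together with the isomorphism of line bundles induced by $\iota_M$, this is a link which is homogeneous of the same degree. By 3.2 applied to $G$, this degree is $\frac12\langle\lambda,h_{P'}-h_P\rangle$. As $\lambda$ is arbitrary, we obtain (i).

If $M$ is small, the complements of $Z$ and $Z'$ have codimension at least two by 2.6. Sections then extend across them, and (ii) follows from 3.2. ∎

**3.5 Corollary.** *Take $P\in\mathcal P$ and $\lambda\in\Lambda$.*

*(i) $h_P=\sum_{M\in\mathcal M}h_{P,M}$.*

*(ii) If $\lambda$ is $P$-dominant, then $N_P(\lambda)=\langle\lambda,h_P\rangle=\|\lambda\|$.*

*(iii) In general $N_P(\lambda)\leq\|\lambda\|$.*

**Proof.** A minimal gallery from $P$ to $P^-$ crosses each wall exactly once, coming from the side of $P$. Summing 3.4 (i) along it gives $h_P-h_{P^-}=2\sum_Mh_{P,M}$. With 2.3 (iii) this proves (i).

If $\lambda$ is $P$-dominant, then $\Gamma_P(\lambda)_0\neq0$ and every $\langle\lambda,h_{P,M}\rangle$ is non-negative. Hence (ii).

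For (iii) choose $P'\in\mathcal P$ for which $\lambda$ is dominant. A non-zero $\sigma\in H^0(X_{P'},\mathcal L_\lambda)$ has level $\|\lambda\|$ by (ii). By 3.3 and 3.2 it yields a non-zero element of $\Gamma_P(\lambda)$ of the same level. ∎

**3.6** Suppose that $M$ bounds $P$ and is divisorial. Then $\phi:=\phi_{P,M}\circ\operatorname{pr}$ is an irreducible semi-invariant of $P$ on $\mathfrak n_P$, of weight $\beta_{P,M}$.

**Lemma.** *If $\langle\lambda,h_{P,M}\rangle<0$, then $\Gamma_P(\lambda)=\phi\,\Gamma_P(\lambda+\beta_{P,M})$.*

**Proof.** Let $E\subset Y_{P_M}$ be the zero set of $\phi_{P,M}$. It is an irreducible hypersurface which does not meet $O_{P_M}$. By 2.2 $(*)$ its image in $\mathfrak m$ has dimension less than $\dim E$. So through every $y\in E$ there passes a complete irreducible curve $C$ contained in a fibre of $\mu_{P_M}$.

This curve embeds in $M/P_M$, and the hypothesis says that $-\lambda$ is $P_M$-ample. Hence $\mathcal L_\lambda$ has negative degree on $C$.

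In the presentation 3.4 $(*)$, the zero set of $\phi$ consists of the points $[g,(y,x)]$ with $y\in E$. Such a point lies on the complete curve $[g,C\times\{x\}]$, on which $\mathcal L_\lambda$ has negative degree. Thus every element of $\Gamma_P(\lambda)$ vanishes on the zero set of $\phi$. Since $\phi$ is irreducible, every element is divisible by $\phi$. ∎

**3.7** We also need semi-invariants for the divisorial walls which do not bound $P$.

**Lemma.** *For every divisorial $M$, the group $P$ has a semi-invariant on $\mathfrak n_P$ of weight $\beta_{P,M}$.*

**Proof.** We can assume $M\neq G$. Choose $z$ in the centre of $\mathfrak m$ whose centralizer in $G$ is $M$, and consider the action map
$$P\times^{P_M}(\mathbb C^*z+\mathfrak n_{P_M})\longrightarrow\mathbb C^*z+\mathfrak n_P. \tag{$*$}$$
An element $tz+x$ of the target lies in the Lie algebra of the connected solvable group $Z(L)^\circ U_P$. Its semisimple part is therefore $U_P$-conjugate to $tz$. After this conjugation its nilpotent part lies in $\mathfrak n_P\cap\mathfrak m=\mathfrak n_{P_M}$. So $(*)$ is surjective.

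Suppose $p(tz+x)=t'z+x'$, with $x,x'\in\mathfrak n_{P_M}$. Projecting to $\mathfrak l$ gives $t=t'$. Uniqueness of the Jordan decomposition gives $pz=z$, that is $p\in P_M$. So $(*)$ is injective. Being a bijective morphism of smooth irreducible complex varieties, it is an isomorphism.

It follows that $\Phi(p(tz+x)):=\beta_{P,M}(p)\,\phi_{P,M}(x)$ defines a non-zero regular function on $\mathbb C^*z+\mathfrak n_P$, which transforms under $P$ by the character $\beta_{P,M}$. Expand it as
$$\Phi(tz+x)=\sum_{j\geq j_0}t^j\Phi_j(x),\qquad x\in\mathfrak n_P,\quad\Phi_{j_0}\neq0 .$$
The function $t$ is $P$-invariant. So $t^{-j_0}\Phi$ is a polynomial on $\mathbb Cz\oplus\mathfrak n_P$ which transforms by the same character. Its restriction $\Phi_{j_0}$ to $t=0$ is the required semi-invariant. ∎

**3.8** From now on we adopt the hypotheses and notation of 2.7. The first assertion of the theorem is 3.5 (i).

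A minimal gallery from $P$ to an element of $\mathcal P_0$ crosses small walls only. By 3.4 (ii) we therefore have level preserving isomorphisms of $G$-modules
$$\Gamma_P(\nu)\cong\Gamma_{P'}(\nu),\qquad\text{for all }P'\in\mathcal P_0,\ \nu\in\Lambda. \tag{$*$}$$
They are induced by birational maps which are isomorphisms in codimension one.

**Proposition.** *Take $\lambda\in\Lambda$. There exist a movable weight $\lambda^\sharp\geq\lambda$ and a level preserving isomorphism of $G$-modules $\Gamma_P(\lambda)\cong\Gamma_P(\lambda^\sharp)$. Moreover*
$$N_P(\lambda)=\|\lambda^\sharp\|=\min_{\beta\in\mathcal B}\|\lambda+\beta\| .$$

**Proof.** Consider the pairs $(P_1,\lambda_1)$, with $P_1\in\mathcal P_0$ and $\lambda_1\geq\lambda$, for which there is a level preserving isomorphism of $G$-modules $\Gamma_P(\lambda)\cong\Gamma_{P_1}(\lambda_1)$. The pair $(P,\lambda)$ is one of them. By 3.5 (iii) these modules are non-zero. The least degree occurring in $\Gamma_{P_1}(\lambda_1)$ is the non-negative integer
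$$k_1=\tfrac12\big(N_P(\lambda)-\langle\lambda_1,h_{P_1}\rangle\big).$$

Suppose that $\lambda_1$ is not $P_1$-dominant. Then $\langle\lambda_1,h_{P_1,M}\rangle<0$ for some $M$ bounding $P_1$. If $M$ is divisorial, 3.6 allows us to replace $\lambda_1$ by $\lambda_1+\beta_M$, and $k_1$ drops by $\deg\phi_{P_1,M}$. If $M$ is small, 3.4 (ii) allows us to replace $P_1$ by its neighbour across $M$, and by 3.4 (i) $k_1$ drops by $|\langle\lambda_1,h_{P_1,M}\rangle|$.

In both cases $k_1$ strictly decreases. So after finitely many steps we reach a pair $(P',\lambda^\sharp)$ in which $\lambda^\sharp$ is $P'$-dominant, and hence movable. The required isomorphism follows from $(*)$, and 3.5 (ii) gives $N_P(\lambda)=\|\lambda^\sharp\|$.

Finally take $\beta\in\mathcal B$. By 3.7 it is the weight of a semi-invariant. Then 2.4 and 3.5 (iii) give $N_P(\lambda)\leq N_P(\lambda+\beta)\leq\|\lambda+\beta\|$. ∎

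**3.9** Let us show that $\lambda^\sharp$ does not depend on the choices made. Let $\phi^\sharp$ be a semi-invariant of weight $\lambda^\sharp-\lambda$, which exists by 3.7.

**Lemma.**

*(i) The weight of every semi-invariant lies in $\mathcal B$.*

*(ii) If $\nu$ is movable, no hypersurface of $Y_P$ lies in the zero set of all elements of $\Gamma_P(\nu)$.*

*(iii) $\Gamma_P(\lambda)=\phi^\sharp\,\Gamma_P(\lambda^\sharp)$.*

*(iv) Every movable weight $\nu\geq\lambda$ satisfies $\nu\geq\lambda^\sharp$.*

**Proof.** A semi-invariant of weight $\eta$ is an element of $\Gamma_P(-\eta)$ of level zero. By 3.8 this forces $\|(-\eta)^\sharp\|=0$. So $0=(-\eta)^\sharp\geq-\eta$, which is (i).

For (ii) choose $P'\in\mathcal P_0$ for which $\nu$ is dominant. Then $\mathcal L_\nu$ is globally generated on $Y_{P'}$, and we apply 3.8 $(*)$.

Multiplication by $\phi^\sharp$ is a level preserving injection $\Gamma_P(\lambda^\sharp)\to\Gamma_P(\lambda)$. By 3.8 the two sides have the same finite dimension in each level. Hence (iii).

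For (iv) let $\phi$ be a semi-invariant of weight $\nu-\lambda$. By (iii), $\phi^\sharp$ divides every element of $\phi\,\Gamma_P(\nu)$. By (ii) it divides $\phi$. The quotient is a semi-invariant of weight $\nu-\lambda^\sharp$, and we conclude by (i). ∎

**3.10** We can now finish the proof of Theorem 2.8. Part (i) is given by 3.8 and 3.9 (iv).

Take $P'$ as in part (ii). By 3.8 there is a level preserving isomorphism $\Gamma_P(\lambda)\cong\Gamma_{P'}(\lambda^\sharp)$. By 3.5 (ii), degree $k$ on the left corresponds to degree $k'$ on the right when $2k+\langle\lambda,h_P\rangle=2k'+\|\lambda^\sharp\|$. This means $k'=k-\kappa(\lambda)$. In particular $\kappa(\lambda)$ is the least degree occurring in $\Gamma_P(\lambda)$. Hence (ii).

Part (iii) follows, since $S^jT\otimes\mathcal L_{\lambda^\sharp}$ is globally generated on $G/P'$ for all $j\geq0$.

For (iv) recall that $H^i(Y_{P'},\mathcal L_{\lambda^\sharp})=0$ for $i>0$ (see [B2]). Indeed $Y_{P'}$ has trivial canonical bundle, $\mu_{P'}$ is projective and generically finite onto an affine variety, and $\mathcal L_{\lambda^\sharp}$ is nef. So the relative Kawamata–Viehweg theorem [KMM, 1-2-3] applies. Therefore $H^0(G/P',S^jT\otimes\mathcal L_{\lambda^\sharp})$ equals the Euler characteristic.

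This can be computed after pulling back to $G/B$. There the bundle is filtered by the line bundles $\mathcal L_{\lambda^\sharp+\eta}$, each occurring $p_j(\eta)$ times. By Bott's theorem, $\mathcal L_{\lambda^\sharp+\eta}$ contributes $(-1)^{\ell(w)}V(\nu)^*$ exactly when $\lambda^\sharp+\eta+\rho=w(\nu+\rho)$. This gives (iv). ∎

**Remark.** The proof of 3.8 is an algorithm for computing $\lambda^\sharp$ and $P'$.

## 4. Divisors on the projectivized tangent bundle

**4.1** Retain the notation of 2.7, set $X=G/P$ and assume $\dim X\geq2$. Let $\mathbb P(T)$ be the variety of lines in the cotangent spaces of $X$, and $\zeta$ its tautological class. Then $\operatorname{Pic}\mathbb P(T)=\mathbb Z\zeta\oplus\Lambda$. The space of sections of $k\zeta+\lambda$ is $\Gamma_P(\lambda)_k$, which is zero for $k<0$. So by 2.8 this class is effective exactly when $k\geq\kappa(\lambda)$.

Define two polytopes in the dual of $\Lambda_{\mathbb R}$ by
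$$\Sigma=\sum_{M\in\mathcal M}[-h_M,h_M],\qquad\Pi=\{\xi\in\Sigma\mid\langle\beta_M,\xi\rangle\geq0\ \text{ for all divisorial }M\}.$$

**Theorem.**

*(i) A real class $k\zeta+\lambda$ is pseudoeffective if and only if*
$$2k\geq\langle\lambda,\xi-h_P\rangle,\qquad\text{for all }\xi\in\Pi .$$
*Every rational class in this cone has an effective multiple.*

*(ii) An integral class $k\zeta+\lambda$ is effective without fixed components if and only if $\lambda$ is movable and*
$$k\geq\sum_{M\in\mathcal M}\max\big(0,-\langle\lambda,h_M\rangle\big).$$

**Proof.** Let $K$ be the set of real pairs $(k,\lambda)$ such that $2k+\langle\lambda,h_P\rangle\geq\|\lambda+\beta\|$ for some $\beta$ in the real cone $\mathbb R_+\mathcal B$. It is the projection of a rational polyhedral cone. So it is itself rational polyhedral, and for its rational points $\beta$ can be taken rational. By 2.8, $K$ contains every effective class, and each of its rational points has an effective multiple. Hence $K$ is the pseudoeffective cone.

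Now $\|\nu\|=\max_{\xi\in\Sigma}\langle\nu,\xi\rangle$. By linear programming duality
$$\min_{\beta\in\mathbb R_+\mathcal B}\|\lambda+\beta\|=\max_{\xi\in\Sigma}\ \inf_{\beta\in\mathbb R_+\mathcal B}\langle\lambda+\beta,\xi\rangle=\max_{\xi\in\Pi}\langle\lambda,\xi\rangle .$$
This proves (i).

If $\lambda$ is not movable, then $\phi^\sharp$ is not constant. By 3.9 (iii) its zero set gives a fixed divisor of every non-empty system $|k\zeta+\lambda|$.

If $\lambda$ is movable, then $\lambda^\sharp=\lambda$, and $\kappa(\lambda)$ is the sum in (ii). For $k\geq\kappa(\lambda)$, the isomorphism 3.8 $(*)$ identifies $|k\zeta+\lambda|$ in codimension one with the system $|(k-\kappa(\lambda))\zeta+\lambda|$ on $\mathbb P(T_{G/P'})$. The latter has no base points. ∎

**4.2** For an ample weight $\eta$, the pseudoeffective threshold [Sh] is $\Delta(X,\eta)=\sup\{a\mid\zeta-a\eta\text{ is pseudoeffective}\}$. From 4.1 (i) we obtain the

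**Corollary.** $\displaystyle\Delta(X,\eta)=2\Big/\max_{\xi\in\Pi}\langle\eta,h_P-\xi\rangle$.

**Remark.** Suppose that $\Lambda=\mathbb Z\omega$ with $\omega$ ample, so that there is just one wall. Set $a=\langle\omega,h_P\rangle$ and take $m\geq0$.

If the wall is small, then $\kappa(-m\omega)=ma$ and $\Delta(X,\omega)=1/a$. If it is divisorial, with a semi-invariant of weight $b\omega$ and degree $d=ab/2$, then $\kappa(-m\omega)=d\lceil m/b\rceil$ and $\Delta(X,\omega)=2/a$.

This is the case settled in [Sh] and [FL]. Theorem 2.8 shows that the constants of Picard number one determine the answer for all flag varieties.

**4.3** Take $P=B$. The walls correspond to the positive roots $\alpha$. All are divisorial, with $h_M=\alpha^\vee$ and $\beta_M=\alpha$. So $h_B=2\rho^\vee$ and $\lambda^\sharp$ is the least dominant weight above $\lambda$. Moreover $\kappa(\lambda)$ is the height of $\lambda^\sharp-\lambda$, in agreement with 1.2.

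For a set $J$ of simple roots, let $\rho_J^\vee$ be the half sum of the positive coroots of the subsystem which it generates.

**Corollary.** *On $\mathbb P(T_{G/B})$ the class $k\zeta+\lambda$ is pseudoeffective if and only if $k+\langle\lambda,\rho_J^\vee\rangle\geq0$ for every $J$.*

**Proof.** Here $\Sigma$ is the convex hull of the Weyl group orbit of $2\rho^\vee$. So $\Pi$ consists of the $\xi=2\rho^\vee-\sum_ic_i\alpha_i^\vee$ with $c_i\geq0$ and $\langle\alpha_i,\xi\rangle\geq0$, for all simple roots $\alpha_i$.

If $c_i=0$, then $\langle\alpha_i,\xi\rangle\geq2$. Hence at a vertex exactly one of the two inequalities is an equality, for each $i$. This gives $\xi=2\rho^\vee-2\rho_J^\vee$ with $J=\{\alpha_i\mid c_i\neq0\}$. All points of this form lie in $\Pi$, and we apply 4.1 (i). ∎

**4.4** Take $G=SL_n$, and let $P$ be block upper triangular with diagonal blocks $g_1,\dots,g_l$ of sizes $c_1,\dots,c_l$. Write $\lambda=(\lambda_1,\dots,\lambda_l)$ for the character $\prod_i(\det g_i)^{\lambda_i}$.

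The walls are indexed by the pairs $i<j$. A Richardson element for such a wall is a $c_i\times c_j$ matrix of maximal rank. So
$$\langle\lambda,h_{ij}\rangle=\min(c_i,c_j)\,(\lambda_i-\lambda_j).$$
The wall is divisorial exactly when $c_i=c_j$. The semi-invariant is then the determinant, of weight $\det g_i/\det g_j$.

Thus $\lambda^\sharp$ is found separately for each block size. One replaces the subsequence of the $\lambda_i$ belonging to that size by the least weakly decreasing integer sequence which has the same sum and dominates it. Theorem 2.8 becomes the

**Corollary.** *$H^0(G/P,S^kT\otimes\mathcal L_\lambda)\neq0$ if and only if*
$$2k\geq\sum_{i<j}\min(c_i,c_j)\big(|\lambda_i^\sharp-\lambda_j^\sharp|-(\lambda_i-\lambda_j)\big).$$

In this case the norm $\|\cdot\|$ also occurs in physics, as an exponent in the Hall–Littlewood formula of [CHMZ].

**Example.** Let $X$ be the variety of incident points and planes in $\mathbb P^3$, so that $(c_1,c_2,c_3)=(1,2,1)$. Take $\lambda=(-2,0,0)$, which gives the pull-back of $\mathcal O_{\mathbb P^3}(-2)$. Then $\lambda^\sharp=(-1,0,-1)$, $\|\lambda^\sharp\|=2$ and $\langle\lambda,h_P\rangle=-4$. So the first non-zero space of sections occurs for $k=3$, and it is $\bigwedge^2\mathbb C^4$.

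## 5. Twisted symmetric differentials

**5.1** Keep $X=G/P$ as in 4.1, and choose a Borel subgroup with $H\subset B\subset P$. Let $w_0$ be the longest element of $W$, and $\delta_1,\dots,\delta_r$ Kostant's cascade of strongly orthogonal positive roots. Let $f$ be a sum of non-zero root vectors for the $-\delta_i$, and set $\delta^\vee=\sum_i\delta_i^\vee$.

We need two facts from [K]. First, $w_0$ is the product of the reflections in the $\delta_i$. Second, the image of $f$ in $\mathfrak g/\mathfrak b$ has a dense $B$-orbit. In particular its image in $\mathfrak g/\mathfrak p$ has a dense $P$-orbit.

By strong orthogonality, $f$ and $\delta^\vee$ belong to an $\mathfrak{sl}_2$-triple. It defines a homomorphism from $S=SL_2$ to $G$, under which the non-trivial Weyl element goes to $w_0$. The $S$-orbit of the base point gives a curve
$$c:\mathbb P^1\to X,\qquad c(t)=\exp(tf)P .$$
Its velocity $c'(0)$ has a dense $G$-orbit in the total space of $T$, and $c^*\mathcal L_\lambda$ has degree $\langle\lambda,\delta^\vee\rangle$.

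**5.2** Let $\mathbb P(\Omega)$ be the variety of lines in the tangent spaces of $X$, and $\zeta'$ its tautological class. The space of sections of $k\zeta'+\lambda$ is $H^0(X,S^k\Omega\otimes\mathcal L_\lambda)$.

**Theorem.**

*(i) If $H^0(X,S^k\Omega\otimes\mathcal L_\lambda)\neq0$, then $\lambda$ is dominant and $2k\leq\langle\lambda,\delta^\vee\rangle$.*

*(ii) If $\lambda\in\Lambda$ is dominant and $m=\langle\lambda,\delta^\vee\rangle$, then $H^0(X,S^m\Omega\otimes\mathcal L_{2\lambda})\neq0$.*

*(iii) A real class $k\zeta'+\lambda$ is pseudoeffective if and only if $\lambda$ is dominant and $0\leq2k\leq\langle\lambda,\delta^\vee\rangle$.*

**Proof.** Since $\Omega$ is a subbundle of a trivial bundle, the hypothesis of (i) implies that $\mathcal L_\lambda$ has a non-zero section. So $\lambda$ is dominant. After translating by an element of $G$, we can assume that the given twisted differential does not vanish on $c'(0)$. It then pulls back to a non-zero section of $S^k\Omega_{\mathbb P^1}\otimes c^*\mathcal L_\lambda$, which has degree $\langle\lambda,\delta^\vee\rangle-2k$. Hence (i).

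For (ii) set $\nu=\lambda+w_0\lambda$. By the theorem of Parthasarathy, Ranga Rao and Varadarajan [PRV], there is a surjection of $G$-modules
$$q:V(\lambda)\otimes V(\lambda)\to V(\nu).$$
Let $v$ and $v^-$ be highest and lowest weight vectors of $V(\lambda)$. The tensor product is generated by $v\otimes v^-$. So $u:=q(v\otimes v^-)$ is a non-zero vector of extreme weight $\nu$.

Since $w_0\nu=\nu$ and $w_0\delta_i=-\delta_i$, the weight $\nu$ is orthogonal to each $\delta_i$. Then $\nu\pm\delta_i$ is longer than $\nu$, and so is not a weight of $V(\nu)$. Therefore $S$ fixes $u$.

The vector $v$ generates a simple $S$-module $R$ of highest weight $m$. Its lowest weight vector $f^mv$ is proportional to $v^-$. The $S$-module $R\otimes R$ is generated by $v\otimes v^-$, so $q(R\otimes R)=\mathbb Cu$. Comparing eigenvalues of $\delta^\vee$ gives $q(v\otimes f^jv)=0$ for $j\neq m$. Thus
$$q\big(v\otimes\exp(tf)v\big)=a\,t^mu,\qquad\text{with }a\neq0. \tag{$*$}$$

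Now $\Psi(g):=q(v\otimes gv)$ is a section of $\mathcal L_\lambda$ with values in $V(\nu)$. It satisfies $\Psi(pg)=\lambda(p)^{-1}p\,\Psi(g)$ for $p\in P$. Let $j$ be its order of vanishing at the base point. Its term of order $j$ is then a non-zero $P$-invariant element
$$\Psi_j\in V(\nu)\otimes S^j(\mathfrak g/\mathfrak p)^*\otimes\mathbb C_{-2\lambda}.$$
View $\Psi_j$ as a polynomial map on $\mathfrak g/\mathfrak p$. Its zero set is a proper closed $P$-stable subset, so it does not contain $c'(0)$. By $(*)$ we conclude that $j=m$. Frobenius reciprocity turns $\Psi_m$ into a non-zero map $V(\nu)^*\to H^0(X,S^m\Omega\otimes\mathcal L_{2\lambda})$. Hence (ii).

The cone described in (iii) is closed, and contains all effective classes by (i). It is generated by the classes $\lambda$ and $\langle\lambda,\delta^\vee\rangle\zeta'+2\lambda$, with $\lambda\in\Lambda$ dominant. These are effective by the Borel–Weil theorem and by (ii). ∎

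**Remark.** The passage from $\Psi$ to $\Psi_m$ is a higher Gaussian map in the sense of Wahl [W].

## Appendix: Index of Notation

The main symbols are listed with the paragraph in which they are defined.

- **2.1** $H,\ L,\ \Lambda,\ \mathcal P,\ U_P,\ \mathfrak n_P,\ P^-,\ X_P,\ Y_P,\ \mu_P,\ \mathcal L_\lambda,\ V(\lambda),\ \Gamma_P(\lambda)$
- **2.2** $O_P$
- **2.3** $\gamma,\ h_P$
- **2.4** level, $N_P(\lambda)$
- **2.5** $\mathcal M,\ P_M,\ h_{P,M},\ \|\lambda\|$
- **2.6** $\phi_{P,M},\ \beta_{P,M}$
- **2.7** $h_M,\ \beta_M,\ \mathcal B,\ \geq,\ \mathcal P_0$
- **2.8** $\lambda^\sharp,\ \kappa(\lambda)$
- **3.2** link
- **3.9** $\phi^\sharp$
- **4.1** $\zeta,\ \Sigma,\ \Pi$
- **4.2** $\Delta(X,\eta)$
- **5.1** $\delta^\vee$
- **5.2** $\zeta'$
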